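# Regular tuples in symmetric and alternating groups: soluble subgroups and an order criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $n\ge 200$ any two soluble subgroups of $S_n$ or $A_n$ have conjugates that intersect trivially. This settles a conjecture of Anagnostopoulou-Merkouri and Burness. We also prove a regularity criterion for arbitrary subgroups. For transitive subgroups it shows that the obvious order obstruction is the only one, up to a factor exponential in $n$.

## 1. Introduction

Throughout, $G$ is $S_n$ or $A_n$ with $n\ge5$. A tuple $(H_1,\dots,H_k)$ of subgroups of $G$ is *regular* if $\bigcap_i H_i^{g_i}=1$ for some $g_i\in G$. A regular tuple must satisfy
$$|H_1|\cdots|H_k|\le |G|^{k-1}.\tag{1}$$
The base size $b(G,H)$ is the least $k$ for which the $k$-tuple $(H,\dots,H)$ is regular. Let $R_{\rm sol}(G)$ be the least $k$ for which every $k$-tuple of soluble subgroups is regular.

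### Known results

Anagnostopoulou-Merkouri and Burness [AB, Theorem 1] proved that every tuple of $n-|S_n:G|$ core-free subgroups is regular. They also proved that pairs of core-free primitive subgroups are regular for $n\ge13$, and that pairs of soluble *maximal* subgroups are regular for $n\ge17$. They conjectured that $R_{\rm sol}(G)=2$ for all large $n$ [AB, Conjecture 2], and speculated that $n\ge21$ suffices.

The best earlier results we know for non-maximal soluble subgroups are the following.

- Baykalov [B] proved $b(G,H)\le5$ for every soluble $H$.
- Zenkov [Z] proved that nilpotent pairs are regular unless $G=S_8$. See [HLRS] for a recent proof when $n\ge 9$.
- The asymptotic probability that two random Sylow $p$-subgroups intersect trivially was found in [D+] and [E]. For $p=2$ in $S_n$ it is $e^{-1/2}$.

The later papers [A, BW] on regular tuples concern maximal subgroups of groups of Lie type.

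### New results

**Theorem A.**

1. $R_{\rm sol}(G)=2$ for $n\ge200$, and $R_{\rm sol}(G)\le3$ for $n\ge40$.
2. Let $g\in S_n$ be uniformly random. The minimum of $\Pr(H\cap K^g=1)$ over soluble $H,K\le S_n$ tends to $e^{-9/2}$ as $n\to\infty$.

Part 1 proves [AB, Conjecture 2]. It also proves [AB, Conjecture 3], on nilpotent–soluble pairs, for $n\ge200$. We do not decide whether $200$ can be lowered to $21$.

For $H\le S_n$ and a set $S$ of points, let $H_{[S]}$ be the group of elements of $H$ that fix every point outside $S$. Put
$$\rho(H)=\max_{S\neq\emptyset}|H_{[S]}|^{1/|S|}.$$

**Theorem B.** There is an absolute constant $\kappa$ such that, for all $k\ge2$, a tuple $(H_1,\dots,H_k)$ of subgroups of $G$ is regular whenever
$$\prod_{i=1}^k\bigl(\kappa\,\rho(H_i)\bigr)\le n^{k-1}.$$

Core-free primitive subgroups and soluble subgroups have bounded $\rho$. Theorem B allows pairs in which both values of $\rho$ are as large as $\sqrt n/\kappa$.

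Let $D(H)$ be the distinguishing number of $H$: the least number of colours in a colouring of the points with trivial stabiliser in $H$. Let $d(H)$ be the least $d\ge4$ such that $H$ has no alternating composition factor of degree greater than $d$.

**Corollary C.**

1. A tuple of transitive subgroups is regular if $|H_1|\cdots|H_k|\le\kappa^{-kn}|G|^{k-1}$. Hence every transitive $H$ with $|G:H|>\kappa^n$ satisfies
$$\frac{\log|G|}{\log|G:H|}\le b(G,H)\le\left\lceil\frac{\log|G|}{\log|G:H|-n\log\kappa}\right\rceil .$$
2. A pair $(H,K)$ is regular if $D(H)D(K)\le n/\kappa^2$, or if $d(H)d(K)\le n/\kappa^2$.
3. There is an absolute constant $c'$ such that every tuple of at least $c'\log n$ transitive core-free subgroups is regular.

Part 1 is an approximate converse to (1). Part 3 confirms the speculation $R_{\rm imprim}(G)=O(\log n)$ in [AB, §3.2.2].

Theorem B and parts 1 and 2 are best possible apart from the value of $\kappa$. To see this, take $n=a(a+1)$ and $H=S_{a+1}\wr S_a$. Any two conjugates of $H$ in $S_n$ share a transposition. Yet $\rho(H)$, $D(H)$ and $d(H)$ are all $O(\sqrt n)$, and $|H|^2=e^{-n+o(n)}n!$.

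### Method

The usual first-moment method cannot prove Theorem A, since two random conjugates of $S_4^{n/4}$ share about $9/2$ transpositions on average. We instead count local fragments of a common element and apply a local lemma.

The negative correlation inequality comes from Erdős–Spencer [ES] and Lu–Székely [LS]. The point-by-point induction is in the style of Rosenfeld [R]. Lemma 4.3 is a classical idea of Wielandt. Large alternating groups acting diagonally also play a central role in Duyan, Halasi and Maróti's work on distinguishing numbers [DHM].

## 2. Tame groups and a local lemma

We count objects by asking finitely many questions about them, each chosen according to the previous answers. Every possible answer has a positive *price*. For each question, the reciprocals of the prices of its possible answers must sum to at most $1$. The price of a transcript is the product of the prices of its answers. Induction on depth gives Kraft's inequality:
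$$\sum_{\text{complete transcripts}}\frac1{\text{price}}\le1 .$$

**Definition 2.1.** A permutation group $H$ is *$q$-tame* if, for each prime $p$, there is a procedure of the following kind for questioning an unknown $x\in H$ of order $p$.

The procedure keeps a set $T$, initially empty. Whenever it is given a point $v\in\operatorname{supp}(x)\setminus T$, it asks some questions and enlarges $T$. After each such round:

- $T$ is an $x$-invariant subset of $\operatorname{supp}(x)$ containing $v$;
- $T$ and $x|_T$ are determined by the points given and the answers;
- the product of all prices so far is at most $q^{(p-1)|T|/p}$.

**Proposition 2.2.** Let $k\ge2$, and let $H_i\le S_n$ be $q_i$-tame for $1\le i\le k$. Put $Q=q_1\cdots q_k$ and $w=1+3^{1-k}$. For $p$ prime and $1\le h\le n/p$, put
$$\pi_{p,h}=\prod_{j=0}^{h-1}\prod_{i=1}^{p-1}\frac1{n-pj-i},\qquad b_{p,h}=(w^{kp}Q^{p-1})^h\,\pi_{p,h}^{\,k-1}.$$
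If $\sum_{p\le n}\max_h b_{p,h}\le w-1$, then $\bigcap_i H_i^{g_i}=1$ for some $g_i\in A_n$.

*Proof.* Let $H_i$ act on its own copy $X_i$ of $\{1,\dots,n\}$, and put $X=\bigsqcup_i X_i$. An *edge* is an element of $X_1\times\dots\times X_k$. A *matching* $\phi$ is a set of disjoint edges, and $V(\phi)$ is the set of points it covers.

Permutations $g_1,\dots,g_k$ define the perfect matching
$$\{(u^{g_1^{-1}},\dots,u^{g_k^{-1}}):1\le u\le n\}.$$
Its stabiliser in $H_1\times\dots\times H_k$ is isomorphic to $\bigcap_i H_i^{g_i}$. Call an element of prime order in this stabiliser a *symmetry*. The support of a symmetry is a union of edges, and it is a symmetry of every perfect matching containing those edges.

Let $\mu$ be a uniformly random perfect matching. For a matching $\phi$ put
$$P(\phi)=\Pr(\phi\subseteq\mu)=\bigl(n(n-1)\cdots(n-|\phi|+1)\bigr)^{-(k-1)}.$$

*Step 1: witnesses.* Fix $v\in X$ and a prime $p$. We question an unknown pair $(\mu,x)$, where $x=(x_1,\dots,x_k)$ is a symmetry of $\mu$ of order $p$ that moves $v$. Every $x_i$ has order $p$.

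We run the $k$ tameness procedures, with sets $T_1,\dots,T_k$, and build a matching $\phi\subseteq\mu$. Start with $\phi=\emptyset$, and give $v$ to the appropriate procedure.

Suppose that $\phi$ consists of $j$ orbits of edges under $\langle x\rangle$ and does not cover $\bigcup_i T_i$. Take the first uncovered point of $\bigcup_i T_i$, and ask for the edge of $\mu$ through it, at price $(n-pj)^{k-1}$. All points of this edge are moved by $x$. Give each one not yet in $\bigcup_i T_i$ to its procedure. The orbit of the edge is now known, and we add it to $\phi$.

The process ends with $V(\phi)=\bigcup_i T_i$. If $|\phi|=ph$, then every $T_i$ has size $ph$. The total price is therefore at most
$$Q^{(p-1)h}\prod_{j<h}(n-pj)^{k-1}=\frac{Q^{(p-1)h}\pi_{p,h}^{k-1}}{P(\phi)}.$$
Let $W_{v,p}$ be the set of all possible outputs $\phi$. Kraft's inequality gives
$$\sum_{\phi\in W_{v,p}}\frac{P(\phi)}{Q^{(p-1)h}\pi_{p,h}^{k-1}}\le1,\qquad\text{where }h=|\phi|/p.\tag{2}$$

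Put $W_v=\bigcup_pW_{v,p}$. Every member of $W_v$ covers $v$, and every perfect matching with a symmetry moving $v$ contains a member of $W_v$. By (2) and the hypothesis,
$$\sum_{\phi\in W_v}w^{k|\phi|}P(\phi)\le w-1.\tag{3}$$

*Step 2: negative correlation.* For $U\subseteq X$, let $E(U)$ be the event that $\mu$ has no symmetry supported in $U$. We claim that if $U\cap V(\phi)=\emptyset$, then
$$\Pr(\phi\subseteq\mu\text{ and }E(U))\le P(\phi)\Pr(E(U)).\tag{4}$$

Let $\phi'$ be a matching covering the same points of $X_1$ as $\phi$. Choose $\alpha\in\prod_i\operatorname{Sym}(X_i)$ that maps $\phi$ to $\phi'$ and is supported in $V(\phi)\cup V(\phi')$. If $\mu\supseteq\phi$, then $\mu^\alpha\supseteq\phi'$.

An edge of $\mu^\alpha$ inside $U$ is not in $\phi'$, because every edge of $\phi'$ meets $V(\phi)$. So it avoids $V(\phi)\cup V(\phi')$ and is an edge of $\mu$. Thus $\mu\in E(U)$ implies $\mu^\alpha\in E(U)$. The left side of (4) is therefore at most $\Pr(\phi'\subseteq\mu\text{ and }E(U))$. The events $\phi'\subseteq\mu$ partition the probability space into $1/P(\phi)$ parts, so averaging proves (4).

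*Step 3: existence.* We show by induction on $|U|$ that
$$\Pr(E(U\setminus\{v\}))\le w\Pr(E(U))\qquad(v\in U).$$
If $\mu\in E(U\setminus\{v\})\setminus E(U)$, then $\mu$ contains some $\phi\in W_v$, and $\mu\in E(U\setminus V(\phi))$. By (4), the induction hypothesis and (3), this has probability at most
$$\sum_{\phi\in W_v}P(\phi)\,w^{k|\phi|-1}\Pr(E(U\setminus\{v\}))\le(1-w^{-1})\Pr(E(U\setminus\{v\})).$$
This completes the induction. It follows that $\Pr(E(X))>0$. Using (4) again, every matching $\phi$ satisfies
$$\Pr(\phi\subseteq\mu\mid E(X))\le w^{k|\phi|}P(\phi).\tag{5}$$

*Step 4: parity.* Consider the $2^{k-1}$ elements $\tau=(1,\tau_2,\dots,\tau_k)$ with $\tau_i\in\{1,(1\,2)\}$. Suppose $\mu\in E(X)$ but $\mu^\tau$ has a symmetry. That symmetry must move some $v\in\operatorname{supp}(\tau)$, so $\mu\supseteq\phi^\tau$ for some $\phi\in W_v$.

By (3) and (5), the probability that this happens for some $\tau$, conditional on $E(X)$, is at most
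$$\sum_\tau|\operatorname{supp}(\tau)|\,(w-1)=(k-1)(2/3)^{k-1}<1 .$$
So there is a $\mu$ for which no $\mu^\tau$ has a symmetry. One of these matchings is defined by even permutations $g_1=1,g_2,\dots,g_k$. ∎

We record an estimate for $b_{p,h}$. By concavity, the mean of $\log$ over the $p-1$ interior integers of $[n-pj-p,\,n-pj]$ is at least its mean over that interval. Its mean over $[n-ph,n]$ is at least its mean over $[0,n]$, which is $\log(n/e)$. Hence
$$\pi_{p,h}\le(e/n)^{(p-1)h},\qquad b_{p,h}\le(w^ky^{p-1})^h,\qquad\text{where }y=w^kQ(e/n)^{k-1}.\tag{6}$$

## 3. Soluble groups

### Structure forests

Let $H$ be any permutation group. On each orbit, fix a maximal chain of $H$-invariant partitions, running from the orbit itself down to its singletons. The parts of these partitions are the *nodes*. Under inclusion they form a forest, on which $H$ acts.

For a node $B$ that is not a singleton, write

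- $\Gamma_B$ for its set of children, and $m_B=|\Gamma_B|\ge2$;
- $s_B$ for the common size of its children;
- $H_B$ for its setwise stabiliser;
- $P_B$ for the primitive group induced by $H_B$ on $\Gamma_B$.

A set $T$ contains at most $2|T|$ nodes. If $x\in H$ moves a node, it moves every point of that node. The moved children of the nodes fixed by $x$ are the maximal moved nodes, and they partition $\operatorname{supp}(x)$.

### Tameness

We use the following known facts.

- A soluble permutation group of degree $s$ has order at most $24^{(s-1)/3}$ [Di].
- A primitive soluble group of degree $m$ is affine, and has order at most $24^{-1/3}m^{13/4}$ [P, W].
- In degree $8$ its order is $56$ or $168$, and in degree $16$ its order is at most $1152$ [S].

For a permutation $z$ of prime order $p$, put $\ell(z)=(p-1)|\operatorname{supp}(z)|/p$. In the rest of this section, $q=4.2$.

**Lemma 3.1.** Let $P$ be a primitive soluble group of degree $m\ge5$. Fix a point $\gamma$ and a prime $p$. Then $\sum_z q^{-\ell(z)}\le0.7$, where $z$ runs over the elements of $P$ of order $p$ that move $\gamma$.

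*Proof.* The fixed set of $z$ is empty or a proper affine subspace, and $\ell(z)\ge|\operatorname{supp}(z)|/2$. The following cases cover all prime powers $m\ge 5$.

- If $m=5$, the sum is at most $5q^{-2}<0.29$.
- If $m\ge7$ is prime, it is at most $m(m-1)q^{-(m-1)/2}\le42q^{-3}<0.57$.
- If $m=8$, point stabilisers have odd order. So $\ell(z)\ge4$, and the sum is at most $168q^{-4}<0.55$.
- If $m=9$, note that $\mathrm{AGL}_2(3)$ has $45$ involutions and $80$ elements of order $3$. The sum is at most $\max(45q^{-3},80q^{-4})<0.61$.
- If $m=16$, an element fixing $8$ points has a transvection as its linear part. Each of the $105$ transvections of $\mathrm{GL}_4(2)$ gives exactly one such affine map moving $\gamma$. All other elements have $\ell(z)\ge6$. The sum is at most $105q^{-4}+1152q^{-6}<0.55$.
- If $m\ge25$, then $\ell(z)\ge m/4$, and $\ell(z)\ge m/3$ for odd $m$. The sum is at most $24^{-1/3}m^{13/4}q^{-\max(8,m/4)}$. This is largest at $m=32$, where it is less than $0.28$. ∎

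**Proposition 3.2.** Every soluble permutation group $H$ is $4.2$-tame.

*Proof.* Let $x\in H$ have order $p$. We partition $\operatorname{supp}(x)$ into $x$-invariant *pieces*. Let $B$ be a fixed node that has moved children.

- If $m_B\le4$, each nontrivial cycle of $x$ on $\Gamma_B$ gives a piece, namely the union of the children in that cycle.
- If $m_B\ge5$, the union of all moved children of $B$ is one piece.

Given $v$, the procedure asks for the piece $U$ containing $v$ together with $x|_U$, at price $q^{(p-1)|U|/p}$. It then adds $U$ to $T$. We need only check that the reciprocal prices sum to at most $1$.

Fix the node $B\ni v$ from which $U$ arises, and write $m=m_B$ and $s=s_B$. Put
$$r=24^{1/3}/q<0.69,\qquad t=r^{s-1}/q.$$
Let $z$ be the permutation induced by $x$ on the children in $U$. Along each cycle of $z$, the first $p-1$ maps between children determine the last. Each of these maps has at most $24^{(s-1)/3}$ possibilities. So the answers with a given $z$ contribute at most
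$$\bigl(24^{(s-1)/3}q^{-s}\bigr)^{\ell(z)}=t^{\ell(z)}.$$

If $m\le4$, the sum over $z$ is at most $((m-1)t)^{p-1}\le(m-1)t$. If $m\ge5$, Lemma 3.1 and $qt\le1$ bound it by $0.7qt\le3t$.

Summing over the ancestors of $v$, the total is at most $\Sigma(1)/q$, where
$$\Sigma(s)=\sup\sum_i\min(m_i-1,3)\,r^{s_i-1}.$$
The supremum is over finite integer sequences with $s_0\ge s$, $m_i\ge2$ and $s_{i+1}=m_is_i$.

The bound $\Sigma(s)\le3\sum_{j\ge0}r^{2^js-1}$ gives
$$\Sigma(3)<2,\qquad\Sigma(6)<0.53,\qquad\Sigma(8)<0.24,\qquad\Sigma(16)<0.012 .$$
The function $\Sigma$ is nonincreasing and satisfies
$$\Sigma(s)\le\max\{r^{s-1}+\Sigma(2s),\ 2r^{s-1}+\Sigma(3s),\ 3r^{s-1}+\Sigma(4s)\}.$$
This gives, in turn, $\Sigma(4)<1$, $\Sigma(2)<3$ and $\Sigma(1)<4<q$. ∎

### Proof of Theorem A(1)

Apply Proposition 2.2 with $Q=4.2^k$. The ratio $b_{p,h+1}/b_{p,h}$ increases with $h$, so the maximum of $b_{p,h}$ occurs at $h=1$ or $h=\lfloor n/p\rfloor$.

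For $p\le7$, we evaluate
$$b_{p,1}=\frac{w^k(w^kQ)^{p-1}}{\bigl((n-1)\cdots(n-p+1)\bigr)^{k-1}}$$
and bound $b_{p,\lfloor n/p\rfloor}$ by (6). The primes $p\ge11$ contribute at most $w^ky^{10}/(1-y)$ in total, again by (6). All these bounds decrease with $n$. We obtain the following upper bounds for $y$ and for the contributions to $\sum_p\max_hb_{p,h}$.

| | $y$ | $p=2$ | $p=3$ | $p=5$ | $p=7$ | $p\ge11$ |
|---|---|---|---|---|---|---|
| $k=2,\ n\ge200$ | 0.43 | 0.2802 | 0.0444 | 0.0012 | 0.0001 | 0.0007 |
| $k=3,\ n\ge40$ | 0.47 | 0.0917 | 0.0065 | 0.0001 | 0.0001 | 0.0014 |

The totals are $0.3266<1/3$ and $0.0998<1/9$, as Proposition 2.2 requires. Clearly $R_{\rm sol}(G)\ge2$. ∎

### Proof of Theorem A(2)

Use the matching model with $k=2$ and the procedures of Proposition 3.2. By (2) and (6), the members of $W_v$ with $(p,h)\ne(2,1)$ have total probability $O(n^{-2})$. Summing over $v$, with probability $1-O(1/n)$ none of them lies in $\mu$.

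Let $\Lambda_H$ be the graph joining two points when they have the same parent node and that node has size at most $4$. Define $\Lambda_K$ likewise. Both graphs have maximum degree at most $3$. Let $Z$ count the edges of $\Lambda_H$ that $\mu$ carries to edges of $\Lambda_K$. A witness with $(p,h)=(2,1)$ matches two pieces of size $2$, so it forces $Z>0$. Hence
$$\Pr(H\cap K^g=1)\ge\Pr(Z=0)-O(1/n).$$

Let $e_H,e_K$ be the numbers of edges of the two graphs, and put $\lambda=2e_He_K/n^2\le9/2$. Consider the $j$th factorial moment of $Z$, for fixed $j$.

Tuples of disjoint edges contribute $\lambda^j+O(1/n)$. Any other tuple spans $a$ points in $b$ components, with $a\ge2b+1$. There are $O(n^b)$ such tuples, and each has $O(n^b)$ embeddings in $\Lambda_K$. So they contribute $O(n^{2b-a})=O(1/n)$.

The Bonferroni inequalities now give $\Pr(Z=0)=e^{-\lambda}+o(1)$, uniformly in $H$ and $K$. This proves the lower bound $e^{-9/2}-o(1)$.

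For $H=K=S_4^{\lfloor n/4\rfloor}$, the intersection is trivial exactly when $Z=0$, and $\lambda\to9/2$. ∎

## 4. Arbitrary groups

**Theorem 4.1.** There is an absolute constant $c_1$ such that every permutation group $H$ is $c_1\rho(H)$-tame.

Fix a structure forest for $H$, and write $\rho=\rho(H)$. Call a non-singleton node $B$ *heavy* if $P_B\ge\operatorname{Alt}(\Gamma_B)$ and $m_B>8s_B$. Otherwise call it *light*.

Light nodes will cost only a constant per point. The action at a heavy node will either be determined by the action at a light node, or be paid for by $\rho$.

We use two published results.

- A primitive group of degree $m$ not containing $\operatorname{Alt}(m)$ has order less than $50m^{\sqrt m}$ [M, Corollary 1.1].
- For $m\ge9$, a proper subgroup of $\operatorname{Alt}(m)$ of index less than $\binom m2$ is a point stabiliser [DM, Theorem 5.2A].

### Light nodes

**Lemma 4.2.** There is an absolute constant $c\ge1$ with the following properties.

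(a) If $B$ is light, at most $c^{js_B}$ elements of $P_B$ move exactly $j$ children.

(b) For any set $T$, the product of $|P_B|$ over the light nodes $B\subseteq T$ is at most $c^{|T|}$.

*Proof.* Write $m=m_B$ and $s=s_B$.

(a) We may assume $j\ge1$. If $P_B\ge\operatorname{Alt}(m)$, then $m\le8s$, and the count is at most $m^j\le8^{js}$.

Otherwise $P_B$ has a base of size $b\le\log_2|P_B|$, so $b\log m=O(m)$. By transitivity, a random element with support of size $j$ moves a given point with probability $j/m$. By Markov's inequality, at least half of these elements move at most $2jb/m$ base points. Each is determined by its moved base points and their images. So the count is at most $2(m^2+1)^{2jb/m}\le c^j$.

(b) In both cases of (a) we have $\log|P_B|/|B|=O((1+\log s)/s)$. Share $\log|P_B|$ equally among the points of $B$. Along the ancestors of a point, $s$ at least doubles at each step. So each point of $T$ receives $O(1)$ in total. ∎

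### Heavy nodes

**Lemma 4.3.** Let a finite group $L$ act on a set $\Gamma$ with $|\Gamma|\ge5$, inducing at least $\operatorname{Alt}(\Gamma)$. Then $L$ has exactly one subnormal subgroup $M$ that acts nontrivially on $\Gamma$, is perfect, and has a unique maximal normal subgroup. Moreover $M\trianglelefteq L$, the group $M$ induces $\operatorname{Alt}(\Gamma)$, and its maximal normal subgroup is its kernel on $\Gamma$.

*Proof.* A subnormal subgroup acting nontrivially induces at least $\operatorname{Alt}(\Gamma)$. If two normal subgroups act nontrivially, so does their commutator, and hence so does their intersection. Thus there is a smallest normal subgroup $M=M(L)$ acting nontrivially.

If $N\trianglelefteq L$ acts nontrivially, then $M(N)\trianglelefteq L$ by uniqueness, and so $M(N)=M$. By induction, $M$ lies in every subnormal subgroup acting nontrivially. In particular, every proper normal subgroup of $M$ acts trivially. This gives the stated properties of $M$.

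Let $M^*$ be another subgroup as in the statement. It induces $\operatorname{Alt}(\Gamma)$, so its unique maximal normal subgroup is its kernel. This kernel does not contain the normal subgroup $M$ of $M^*$. Hence $M^*=M$. ∎

For a heavy node $B$, let $M_B$ be this subgroup for the action of $H_B$ on $\Gamma_B$. Call a node $C$, in any tree of the forest, *active* for $M_B$ if $M_B$ fixes $C$ and acts nontrivially on $\Gamma_C$.

If some active node is light, call $B$ *dependent*, and choose one such node as its *controller*. Otherwise call $B$ *linked*.

**Lemma 4.4.** Let $B$ be dependent, with controller $C$. Then $m_C\ge m_B$. For $x\in H$, the images of $B$, of $C$ and of the children of $C$ determine the images of the children of $B$.

*Proof.* Put $M=M_B$. The group induced by $M$ on $\Gamma_C$ has $\operatorname{Alt}(m_B)$ as a quotient, so $m_C\ge m_B$.

Let $N$ be the kernel of $H_B\cap H_C$ on $\Gamma_C$. We must show that $N$ acts trivially on $\Gamma_B$. The groups $M$ and $N$ normalise each other, so $[M,N]\le M\cap N$. This intersection is a proper normal subgroup of $M$, so it acts trivially on $\Gamma_B$. Thus the group induced by $N$ on $\Gamma_B$ centralises $\operatorname{Alt}(\Gamma_B)$, and is trivial. ∎

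**Lemma 4.5.** Let $B$ be linked. Then $M=M_B$ is subnormal in $H$. Every active node $C$ is linked, with $M_C=M$ and $m_C=m_B$.

*Proof.* Let $B$ have depth $d$ in its tree. Let $N_j\trianglelefteq H$ be the kernel of the action on the nodes of depth $j$ in that tree, so that $N_0=H$. Choose $j\le d$ maximal with $M\le N_j$.

Suppose $j<d$. Then some node $C$ of depth $j$ is active, and hence heavy. Since $N_j\trianglelefteq H_C$, the group $N_j$ induces at least $\operatorname{Alt}(\Gamma_C)$.

Put $L=N_j\cap H_B$. The $N_j$-orbit of $B$ stays inside the ancestor of $B$ at depth $j$, which has $|C|$ points. Therefore
$$|N_j:L|\le m_Cs_C<m_C^2/8<\binom{m_C}2 .$$
So the even permutations induced by $L$ on $\Gamma_C$ form $\operatorname{Alt}(m_C)$ or $\operatorname{Alt}(m_C-1)$. The group $M$ is perfect, is normal in $L$, and acts nontrivially on $\Gamma_C$. It therefore induces all of this simple group. But the only simple quotient of $M$ is $\operatorname{Alt}(m_B)$, and $m_B\le|B|\le s_C<m_C-1$. This is a contradiction.

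Hence $j=d$, and $M\trianglelefteq N_d\trianglelefteq H$. For any active node $C$, the group $M$ is then subnormal in $H_C$. Lemma 4.3 gives $M=M_C$, and the other assertions follow. ∎

Let $\mathcal M$ be the set of groups $M_B$ with $B$ linked. For $M=M_B\in\mathcal M$, write $m_M=m_B$.

The active nodes of $M$ are disjoint, because $M$ is transitive on the children of each. Their union is $\operatorname{supp}(M)$, because the smallest $M$-fixed node containing a moved point is active.

Since $m_M\ge9$, the actions of $M$ on the sets $\Gamma_C$, for $C$ active, are all equivalent. Group the children of the active nodes according to their stabilisers in $M$. This gives $m_M$ classes, which we call the *slices* of $M$. They have the following properties.

- Each slice contains exactly one child of each active node.
- $M$ permutes its slices transitively.
- Every child of a linked node lies in exactly one slice, and $H$ permutes the set of all slices.

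For a slice $\sigma$ of $M$, put $m_\sigma=m_M$, and let $\bar\sigma$ be the union of the nodes in $\sigma$.

**Lemma 4.6.** For every set $T$ of points, $\prod_{\bar\sigma\subseteq T}m_\sigma\le(e^2\rho)^{|T|}$.

*Proof.* Let $\mathcal A\subseteq\mathcal M$, and put $S=\bigcup_{M\in\mathcal A}\operatorname{supp}(M)$. Take a composition series $H_{[S]}=L_0>L_1>\cdots$.

Each $M\in\mathcal A$ is subnormal in $L_0$. Choose $i$ maximal with $M\le L_i$. Then $M$ maps onto the simple group $L_i/L_{i+1}$, which is therefore $\operatorname{Alt}(m_M)$. By the uniqueness in Lemma 4.3, the index $i$ determines $M$. Hence
$$\sum_{M\in\mathcal A}\log(m_M!/2)\le\log|H_{[S]}|\le|S|\log\rho .$$

By the fractional form of Hall's theorem (max-flow min-cut), there are numbers $\lambda(M,u)\ge0$, vanishing for $u\notin\operatorname{supp}(M)$, such that
$$\sum_u\lambda(M,u)=\log(m_M!/2),\qquad\sum_M\lambda(M,u)\le\log\rho .$$
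By averaging over $H$, we may assume $\lambda(M^h,u^h)=\lambda(M,u)$ for all $h\in H$. Taking $h\in M$ shows that each slice $\sigma$ of $M$ satisfies
$$\sum_{u\in\bar\sigma}\lambda(M,u)=\frac{\log(m_\sigma!/2)}{m_\sigma}\ge\log m_\sigma-1 .$$
Thus $\sum_{\bar\sigma\subseteq T}(\log m_\sigma-1)\le|T|\log\rho$. Distinct slices are disjoint sets of nodes, so this sum has at most $2|T|$ terms. ∎

### Proof of Theorem 4.1

Let $x\in H$ be an unknown element of order $p$. A question whose answer is determined by the earlier answers is skipped, at no cost. We use two routines.

**Read$(B)$** applies to a light node $B$ whose image has been recorded. It asks for the images of all children of $B$.

- If $B$ is moved, there are at most $|P_B|$ answers, each priced at $|P_B|$.
- If $B$ is fixed, an answer moving $j$ children has price $2(2c)^{js_B}$. These prices are admissible by Lemma 4.2(a). The points of the moved children are added to $T$.

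**Find$(A)$** applies to any node $A$, and records $A^x$.

1. If $A^x$ is already recorded, stop. Otherwise ask whether $A^x=A$, at price $2$. If so, record this and stop.
2. Now $A$ is moved, so it has a parent $B$. Add the points of $A$ to $T$, and run Find$(B)$.
3. Proceed according to the type of $B$.
   - If $B$ is light, run Read$(B)$.
   - If $B$ is dependent with controller $C$, run Find$(C)$ and then Read$(C)$.
   - If $B$ is linked, let $\sigma$ be the slice containing $A$. Ask whether $\sigma^x=\sigma$, at price $2$. If not, add $\bar\sigma$ to $T$ and ask for $\sigma^x$, at price $m_\sigma$. The answer is one of the $m_\sigma$ slices containing a child of $B^x$.
4. Record $A^x$, which is now determined. In the dependent case this follows from Lemma 4.4. In the linked case, $A^x$ is the unique child of $B^x$ in $\sigma^x$.

When the procedure is given $v$, it adds $v$ to $T$. While some $u\in T$ has no recorded image, it runs Find$(\{u\})$ and adds $u^x$ to $T$.

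*Termination.* Let $\nu(A)$ be the least value of $m_{B'}$ over heavy nodes $B'\supsetneq A$, or $\infty$ if there are none.

A call from $A$ to its parent does not decrease $\nu$, and it increases the size of the node. A call from $A$ to the controller $C$ of its parent $B$ strictly increases $\nu$, because the definition of heavy and Lemma 4.4 give
$$\nu(C)>|C|\ge m_C\ge m_B\ge\nu(A).$$
So the pair $(\nu(A),|A|)$ increases lexicographically along nested calls. The recursion therefore terminates, and each node gets past step 1 at most once.

*Correctness.* Only moved points enter $T$. In particular, every node of a moved slice is moved, since distinct slices share no node. At the end of each round, $T$ is $x$-invariant and $x|_T$ is known.

*Price.* At the end of any round, we split the total price so far into four factors.

(i) At most $2|T|$ runs of Find get past step 1, and these include all top-level runs. Charge each such run for its own first question and for the first questions of the at most two runs it starts. Charge it also for either its yes/no slice question or the leading factor $2$ in its call to Read. These prices multiply to at most $2^{8|T|}$.

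(ii) Every moved light node that is read lies in $T$, and is paid for at most once. By Lemma 4.2(b), these nodes contribute at most $c^{|T|}$.

(iii) The moved children of the fixed nodes that are read are disjoint subsets of $T$. So the remaining prices from Read multiply to at most $(2c)^{|T|}$.

(iv) Suppose we pay for the image of a moved slice $\sigma$. Its $\langle x\rangle$-orbit consists of $p$ slices with the same value $m_\sigma$, and all their points lie in $T$. We pay for at most $p-1$ of them, since $x^p=1$ then determines the last image. By Lemma 4.6, these prices multiply to at most $(e^2\rho)^{(p-1)|T|/p}$.

Since $|T|\le2(p-1)|T|/p$, the total price is at most
$$(2^{18}c^4e^2\rho)^{(p-1)|T|/p}.$$
So we may take $c_1=2^{18}c^4e^2$. ∎

## 5. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Put $\kappa=12c_1$, and apply Proposition 2.2 with $q_i=c_1\rho(H_i)$. Then $Q\le12^{-k}n^{k-1}$. Also $w^k\le e^{2/3}<2$. So in (6) we have
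$$y\le2e^{k-1}12^{-k}\le3^{-k}/2 .$$
It follows that
$$\sum_p\max_hb_{p,h}\le\frac{2y}{1-y}<3^{1-k}=w-1.\qquad∎$$

**Proof of Corollary C.** For any sets $S$ and $S'$,
$$|H_{[S\cup S']}|\,|H_{[S\cap S']}|\ge|H_{[S]}|\,|H_{[S']}| .$$
So the sets attaining the maximum in the definition of $\rho(H)$ are closed under unions. The largest such set $S_0$ is therefore $H$-invariant.

(1) If $H$ is transitive, it follows that $\rho(H)=|H|^{1/n}$. Since $|G|\le n^n$, the first assertion follows from Theorem B. The upper bound on $b(G,H)$ is the case $H_1=\dots=H_k=H$, and the lower bound is inequality (1).

(2) The images of a distinguishing colouring under $H_{[S]}$ are distinct and agree outside $S$. Hence $\rho(H)\le D(H)$.

By [M, Corollary 1.5], a permutation group of degree $s$ with no alternating composition factor of degree greater than $d\ge4$ has order at most $d!^{(s-1)/(d-1)}\le d^s$. Applying this to $H_{[S_0]}\trianglelefteq H$ gives $\rho(H)\le d(H)$. Now apply Theorem B.

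(3) By [AB, Theorem 1(i)], we may assume that $n$ is large. Enlarge each imprimitive member of the tuple to $G\cap(S_a\wr S_b)$, where $ab=n$ and $a,b\ge2$. This group has $\rho\le ab^{1/a}\le n/\sqrt b$. The primitive members have bounded $\rho$.

Hence every member satisfies $\kappa\rho\le n/2$, apart from imprimitive members with $b<4\kappa^2$. By Theorem B, any $\lceil\log_2n\rceil$ members with $\kappa\rho\le n/2$ form a regular tuple. The exceptional members lie in fewer than $4\kappa^2$ conjugacy classes, each of base size $O(\log n)$ by [MS]. The pigeonhole principle completes the proof. ∎
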